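\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proof}{\noindent{\bf Proof.\,}}{\hfill$\Box$\medskip}

\title{A short proof for random-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ random-Breaker game on $E(K_n)$, each round consists of Breaker taking $b$ random free edges and Maker taking one free edge of his choice. Krivelevich and Kronenberg, and independently Groschwitz and Szab\'o, showed that for $b\leq(1-\varepsilon)\frac n2$ Maker typically builds a Hamilton cycle within $(1+o(1))n$ rounds. We give a short, self-contained proof of this theorem. Maker claims a clique of logarithmic order, covers the other vertices greedily by paths, and joins the ends of the paths to the clique. The analysis consists of three union bounds, with no rotations, concentration inequalities or case distinctions. The same argument gives the asymptotically optimal bias in the perfect-matching and $k$-connectivity games. We also show that, by a variant of the strategy, Maker typically builds a Hamilton cycle in exactly $n$ rounds.
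\end{abstract}

\section{Introduction}

The $(1:b)$ Maker-Breaker game on $E(K_n)$ is played in rounds. In each round Breaker claims $b$ free edges, and then Maker claims one. Maker wins once his graph has a prescribed property. He needs a Hamilton cycle in the \emph{Hamiltonicity game} $\mathcal H_n$, a matching with $\lfloor n/2\rfloor$ edges in the \emph{perfect-matching game} $\mathcal{PM}_n$, and a spanning $k$-vertex-connected subgraph in the \emph{$k$-connectivity game} $\mathcal C^k_n$.

Biased games go back to Chv\'atal and Erd\H{o}s \cite{CE78}. When both players play optimally, the largest bias against which Maker can win is $(1+o(1))n/\ln n$, both for connectivity \cite{GeSz} and for Hamiltonicity \cite{Kri}. The same value appears when both play at random. This agreement led Krivelevich and Kronenberg \cite{KK} and Groschwitz and Szab\'o \cite{GS1,GS2} to study games in which just one player is random. In the \emph{random-Breaker game}, Breaker picks his edges one at a time, each uniformly among the edges that are still free.

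Our subject is the following result, which is Theorem 1.1 of \cite{KK} and was obtained independently in \cite{GS2}. In \cite{KK} the number of rounds is stated as $(1+o(1))n$; we give the bound that our proof yields. The bias is asymptotically optimal, since Maker gets at most $\binom n2/(b+1)$ edges in the whole game, and for $b\geq n/2$ this is less than $n$.

\begin{theorem}\label{thm:Ham}
Fix $\varepsilon>0$ and let $b\leq(1-\varepsilon)\frac n2$. In the $(1:b)$ random-Breaker game $\mathcal H_n$, Maker can play so that w.h.p.\ he wins within $n+O(\ln^2n)$ rounds.
\end{theorem}

The other two random-Breaker theorems of \cite{KK} follow by the same method, and the same edge count shows that their biases are asymptotically optimal. The first of them also appears in \cite{GS2}.

\begin{theorem}\label{thm:PM}
Fix $\varepsilon>0$ and let $b\leq(1-\varepsilon)n$. In the $(1:b)$ random-Breaker game $\mathcal{PM}_n$, Maker can play so that w.h.p.\ he wins within $\frac n2+O(\ln^2n)$ rounds.
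\end{theorem}

In the next statement the assumption $k\geq2$, implicit in \cite{KK}, is needed because a connected graph has at least $n-1$ edges.

\begin{theorem}\label{thm:Con}
Fix $\varepsilon>0$ and an integer $k\geq2$, and let $b\leq(1-\varepsilon)\frac nk$. In the $(1:b)$ random-Breaker game $\mathcal C^k_n$, Maker can play so that w.h.p.\ he wins within $\frac{kn}2+O(\ln^2n)$ rounds.
\end{theorem}

In both earlier proofs of Theorem \ref{thm:Ham}, most of the work goes into the end of the game. In \cite{KK}, Maker grows a path that misses $n^{1/4}$ vertices. To take in the rest, he repeatedly closes the path to a cycle by a three-edge rotation, which has two cases, and opens it again. In \cite{GS2}, he first builds a perfect matching, using augmenting paths of lengths $1$, $3$ and $5$. He then merges paths by single, double and triple moves, the last two kinds again splitting into cases. This takes $n+O(\ln n)$ rounds.

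Our proof rests on the observation that a random Breaker does almost no damage at the very start. Even against a linear bias, Maker can simply take \emph{all} the edges inside a fixed set $W$ of $O(\ln n)$ vertices. After that he only needs to cover the other vertices by few paths and join their ends to distinct vertices of $W$. It does not matter which vertices of $W$ he reaches, since a clique can link the paths in any order. Nothing ever has to be rerouted.

Several ingredients come from earlier work. The description of Breaker by a random ordering of the edges is due to Groschwitz and Szab\'o \cite{GS2}. They also merge paths greedily, and use the absence of large cliques and complete bipartite subgraphs in Breaker's graph. Preparing a small well-connected part that later takes in the leftovers is a form of absorption (see, e.g., \cite{RRS}). Against an optimal Breaker, this plan was carried out with Hamilton-connected subgraphs by Mikala\v{c}ki and Stojakovi\'c \cite{MS}, and with an expander by Brustle et al.\ \cite{BCNNRS}; see also \cite{CFKL}. What we add is that against a random Breaker this part can be a clique fixed in advance, so that it needs no analysis. For Theorem \ref{thm:Con} we adapt a graph of Ferber and Hefetz \cite{FH}, which is also the one used in \cite{KK}.

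The clique costs $O(\ln^2n)$ rounds, which is more than the $O(\ln n)$ extra rounds of \cite{GS2}. A short additional argument, using a classical theorem of Chv\'atal and Erd\H{o}s, removes the waste altogether. To our knowledge the following optimal bound is new.

\begin{theorem}\label{thm:Exact}
Fix $\varepsilon>0$ and let $b\leq(1-\varepsilon)\frac n2$. In the $(1:b)$ random-Breaker game $\mathcal H_n$, Maker can play so that w.h.p.\ he wins in exactly $n$ rounds.
\end{theorem}

The entire proof of Theorem \ref{thm:Ham} is in Sections \ref{sec:order}, \ref{sec:graph} and \ref{sec:Ham}, and it quotes no outside result.

\subsection{Notation and terminology}

We write $V=V(K_n)$ and $N=\binom n2$. At any moment, $B$ denotes Breaker's graph and $F$ the graph of free (unclaimed) edges. A single vertex counts as a path whose two ends coincide. The abbreviation w.h.p.\ means ``with probability tending to $1$ as $n\to\infty$''. We assume that $0<\varepsilon<1$ and that $n$ is large. Implicit constants may depend on $\varepsilon$ and $k$.

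Maker's strategies are deterministic: he breaks ties by a fixed rule, and if he cannot obey an instruction, he takes the free edge given by that rule.

\section{Tools}

\subsection{A random ordering of the edges}\label{sec:order}

We first move all the randomness to the start of the game. The lemma is from \cite[Section 2]{GS2}; we include a short proof.

\begin{lemma}\label{lem:order}
Fix a strategy for Maker. Let $\sigma$ be a uniformly random ordering of $E(K_n)$, hidden from Maker, and let Breaker always claim the first free edge of $\sigma$. Then the play is distributed as in the random-Breaker game. Moreover, after $t$ rounds all of Breaker's edges are among the first $(b+1)t$ entries of $\sigma$.
\end{lemma}

\begin{proof}
Fix a history after which Breaker is to claim an edge, and let $e,f$ be two edges that are still free. If $\sigma$ produces this history, then all of Breaker's edges precede both $e$ and $f$, so exchanging $e$ and $f$ in $\sigma$ produces the same history. This exchange is a bijection between the orderings in which Breaker continues with $e$ and those in which he continues with $f$. Hence his next edge is uniform among the free edges.

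For the second assertion, note that when Breaker claims an edge, all earlier entries of $\sigma$ are already claimed, and only $(b+1)t$ edges are claimed in $t$ rounds.
\end{proof}

\subsection{Properties of Breaker's graph}\label{sec:graph}

Put
\[
p=1-\frac\varepsilon2,\qquad s=\left\lceil\frac{6\ln n}{\varepsilon}\right\rceil,\qquad r=cs,
\]
where $c=8$, except in Section \ref{sec:Con}, where $c=2k^2$. Note that $p^s\leq e^{-\varepsilon s/2}\leq n^{-3}$. Choose an integer constant $K$ with $Kp^{K-1}\leq e^{-2}$, and fix, before the game, a set $W\subseteq V$ of size $w=Kr=O(\ln n)$.

\begin{lemma}\label{lem:main}
Let $b\leq n$ and $(b+1)T\leq pN$. For any strategy of Maker, w.h.p.\ the following hold.
\begin{enumerate}[(a)]
\item During the first $\binom w2$ rounds, Breaker claims no edge inside $W$.
\item During the first $T$ rounds, $B$ contains no $K_{s,s}$, and hence no $K_{2s}$.
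\item During the first $T$ rounds, for every $v\in V$ at least $r$ of the edges from $v$ to $W$ are not in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let Breaker follow $\sigma$ as in Lemma \ref{lem:order}. If (a) fails, then some edge inside $W$ is among the first $(b+1)\binom w2\leq nw^2$ entries of $\sigma$. This has probability at most $w^2\cdot nw^2/N=o(1)$.

Let $G$ be the graph formed by the first $m=\lfloor pN\rfloor$ entries of $\sigma$. Then $B\subseteq G$ during the first $T$ rounds, and every fixed set $S$ of edges satisfies
\[
\Pr[S\subseteq G]=\prod_{i=0}^{|S|-1}\frac{m-i}{N-i}\leq p^{|S|}.
\]
Thus (b) fails with probability at most $n^{2s}p^{s^2}\leq n^{-s}=o(1)$.

If (c) fails at $v$, then at most $r$ vertices of $W$ (possibly including $v$) are non-adjacent to $v$ in $G$. So $G$ joins $v$ to all vertices of some $(w-r)$-subset of $W$. The probability that this happens for some $v$ is at most
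\[
n\binom wr p^{w-r}\leq n\left(eKp^{K-1}\right)^r\leq ne^{-r}=o(1).
\]
\end{proof}

To \emph{attach} a vertex $v\notin W$ means to claim an edge $vu$, where $u\in W$ has not been used in an earlier attachment. In Section \ref{sec:games}, attachments are Maker's only edges between $W$ and $V\setminus W$, so the following applies.

\begin{observation}\label{obs:attach}
While (c) holds and fewer than $r$ attachments have been made, Maker can attach any vertex $v\notin W$.
\end{observation}

Indeed, by (c) there is an unused $u\in W$ with $vu\notin B$, and this edge is not Maker's either.

\subsection{Hamilton-connected graphs}

The next result is needed only for Theorem \ref{thm:Exact}.

\begin{theorem}[Chv\'atal and Erd\H{o}s {\cite[Theorem 3]{CE72}}]\label{thm:CE}
If a graph is $\ell$-connected and has no independent set of $\ell$ vertices, then any two of its vertices are the ends of a Hamilton path.
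\end{theorem}

\section{Random Breaker games}\label{sec:games}

Here we prove Theorems \ref{thm:Ham}, \ref{thm:PM} and \ref{thm:Con}. In each case we describe a strategy and show that it wins whenever (a), (b) and (c) of Lemma \ref{lem:main} hold.

\subsection{Random Breaker Hamiltonicity game}\label{sec:Ham}

{\bf Strategy $S_{Ham}$.}

{\bf Stage I:} Maker claims all edges inside $W$.

{\bf Stage II:} Maker maintains a partition of $V\setminus W$ into paths, starting with single vertices. As long as some free edge joins ends of two different paths, he claims such an edge and merges the two paths.

{\bf Stage III:} Maker attaches both ends of every path. A one-vertex path is attached twice.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:Ham}.}
Let $T=\binom w2+n+r=n+O(\ln^2n)$. Then
\[
(b+1)T\leq(1-\varepsilon+o(1))\frac{n^2}2\leq pN,
\]
so we may assume that (a), (b) and (c) hold.

By (a), Maker completes Stage I in $\binom w2$ rounds. Stage II takes fewer than $n$ rounds. When it stops, pick one end of each path. An edge between two picked vertices is not free, and it is not Maker's since it joins different paths. So the picked vertices form a clique in $B$, and by (b) there are fewer than $2s$ paths. Stage III therefore needs fewer than $4s\leq r$ attachments, and by Observation \ref{obs:attach} Maker completes it by round $T$.

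Extend each path by its two attachments, and regard each unused vertex of $W$ as a one-vertex path. These paths partition $V$, and all their ends lie in $W$. Since Maker owns every edge inside $W$, joining the paths in any cyclic order gives a Hamilton cycle in his graph.\hfill$\Box$

\subsection{Random Breaker perfect-matching game}

{\bf Strategy $S_{PM}$.}

{\bf Stage I:} Maker claims all edges inside $W$.

{\bf Stage II:} Maker builds a matching in $V\setminus W$, adding a free edge between two uncovered vertices as long as there is one.

{\bf Stage III:} Maker attaches every uncovered vertex of $V\setminus W$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:PM}.}
Let $T=\binom w2+\lfloor n/2\rfloor+r$. Again $(b+1)T\leq pN$, so we may assume (a), (b) and (c). Stage I succeeds by (a). When Stage II stops, the uncovered vertices of $V\setminus W$ form a clique in $B$, so by (b) there are fewer than $2s$ of them. By Observation \ref{obs:attach}, Maker attaches them all by round $T$. He now has a matching that covers $V\setminus W$, and edges of his clique pair up all but at most one of the remaining vertices.\hfill$\Box$

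\subsection{Random Breaker $k$-connectivity game}\label{sec:Con}

Recall that here $r=2k^2s$. Split $V\setminus W$ into classes $V_1,\dots,V_{k-1}$ whose sizes differ by at most one.

\medskip
\noindent{\bf Strategy $S_k$.}

{\bf Stage I:} Maker claims all edges inside $W$.

{\bf Stage II:} For each $i$ in turn, Maker covers $V_i$ by paths as in Stage II of $S_{Ham}$. Then, for each pair $i<j$ in turn, he builds a matching $M_{ij}=M_{ji}$ between $V_i$ and $V_j$, adding free edges as long as possible.

{\bf Stage III:} Maker attaches both ends of every path. In addition, for each pair $i<j$, he attaches every vertex of $V_i\cup V_j$ that is not covered by $M_{ij}$. A vertex may thus be attached several times.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:Con}.}
Let
\[
T=\binom w2+n+\binom{k-1}2\left\lceil\frac n{k-1}\right\rceil+r=\frac{kn}2+O(\ln^2n).
\]
Then $(b+1)T\leq pN$, so we may assume (a), (b) and (c). Stage I succeeds by (a), and Stage II ends by round $T-r$. As before, each class is covered by fewer than $2s$ paths. The vertices of $V_i$ and of $V_j$ missed by $M_{ij}$ are the two sides of a complete bipartite graph in $B$, and the sizes of these sides differ by at most one. By (b), there are fewer than $2s$ such vertices. So Stage III needs at most $4s(k-1)+2s\binom{k-1}2\leq r$ attachments, and Maker completes it by round $T$.

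Every $v\in V_i$ now has $k$ paths to $W$ in Maker's graph. Two of them follow the path containing $v$ to its two ends and then use the attachments made there. There is one more for each $j\neq i$. If $M_{ij}$ matches $v$ to $u$, it goes from $v$ to $u$, follows the path containing $u$ to an end, and uses an attachment there. Otherwise it is the attachment made for $v$ on account of $M_{ij}$. Different attachments reach different vertices of $W$, so these $k$ paths share only $v$.

Hence, after deleting any $k-1$ or fewer vertices, every remaining vertex is still connected to what remains of the clique on $W$. Thus Maker's graph is $k$-connected.\hfill$\Box$

\section{Winning without wasted moves}

In this section we prove Theorem \ref{thm:Exact}. Maker now leaves $W$ untouched until the end, and then claims only the edges he needs.

\medskip
\noindent{\bf Strategy $S^*_{Ham}$.}

{\bf Stage I:} Maker covers $V\setminus W$ by paths $P_1,\dots,P_h$ as in Stage II of $S_{Ham}$.

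{\bf Stage II:} Maker selects a set $D$ of free edges that completes these paths to a Hamilton cycle, and claims its edges one by one.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:Exact}.}
Apply Lemma \ref{lem:main} with $T=n$ and $r=8s$. We first show that (b) and (c) imply that $h<2s$ and that $D$ exists. The bound on $h$ follows as in Section \ref{sec:Ham}. Let $x_i,y_i$ be the ends of $P_i$. At the end of Stage I, every edge meeting $W$ is in $B$ or in $F$, so by (c) every vertex has at least $8s$ $F$-neighbours in $W$.

For $i=1,\dots,h-1$, we link $y_i$ to $x_{i+1}$ through two unused vertices of $W$. Fewer than $4s$ vertices are ever used in this way, so we can choose disjoint $s$-sets $X,Y\subseteq W$ of unused $F$-neighbours of $y_i$ and $x_{i+1}$, respectively. By (b), some edge between $X$ and $Y$ is free, and this gives the link. We obtain a single path from $x_1$ to $y_h$ that covers all vertices outside a set $W'\subseteq W$. Every vertex has more than $4s$ $F$-neighbours in $W'$.

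The graph $F[W']$ has no independent set of size $2s$, by (b). It is also $2s$-connected: after deleting fewer than $2s$ vertices, every component has more than $s$ vertices, so two components would give a $K_{s,s}$ in $B$. Choose distinct $F$-neighbours of $x_1$ and $y_h$ in $W'$. By Theorem \ref{thm:CE} they are the ends of a Hamilton path of $F[W']$, which closes the cycle. So $D$ exists.

Stage I takes $n-w-h$ rounds and $|D|=w+h$. Hence Maker wins in round $n$ unless Breaker takes an edge of $D$ first. Condition on any history of Stage I for which $h<2s$ and $D$ exists. Up to round $n$, Breaker picks at most $b|D|$ further edges, each uniformly among at least $N-(b+1)n\geq\varepsilon N/2$ free edges. The probability that he hits $D$ is therefore at most
\[
\frac{b|D|^2}{\varepsilon N/2}=O\left(\frac{\ln^2n}{n}\right)=o(1).
\]
This completes the proof.\hfill$\Box$

\section{Concluding remarks and open problems}

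\begin{enumerate}[$(1)$]
\item It is remarked in \cite{KK} that $\varepsilon$ may be allowed to tend to zero. Our proof gives an explicit rate. For $\varepsilon=n^{-1/9}$ take $K=s+1$, so that $Kp^{K-1}\leq(s+1)n^{-3}\leq e^{-2}$ and $w=O(n^{2/9}\ln^2n)$. Then $w^4=o(n)$, so the proof of Lemma \ref{lem:main} is unchanged, and $w^2=o(\varepsilon n)$, so $(b+1)T\leq pN$ in each of the three games. Thus Theorems \ref{thm:Ham}--\ref{thm:Con} hold for this $\varepsilon$, with $o(n)$ in place of $O(\ln^2n)$.

\item We have not treated the random-Maker games of \cite{KK}, in which Breaker is the player with a strategy. Their critical bias has order $\ln\ln n$, and sharp results can be found in \cite{GS1}.

\item In view of Theorem \ref{thm:Exact}, it is natural to ask whether, for $k\geq3$ and $b\leq(1-\varepsilon)\frac nk$, Maker can w.h.p.\ win the random-Breaker game $\mathcal C_n^k$ in exactly $\lceil kn/2\rceil$ rounds.
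\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCNNRS} N. Brustle, S. Clusiau, V. V. Narayan, N. Ndiaye, B. Reed and B. Seamone, The speed and threshold of the biased Hamilton cycle game, arXiv:2012.04302.

\bibitem{CE72} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{CE78} V. Chv\'atal and P. Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{CFKL} D. Clemens, A. Ferber, M. Krivelevich and A. Liebenau, Fast strategies in Maker-Breaker games played on random boards, arXiv:1203.3444.

\bibitem{FH} A. Ferber and D. Hefetz, Weak and strong $k$-connectivity games, \emph{European J. Combin.} 35 (2014), 169--183.

\bibitem{GeSz} H. Gebauer and T. Szab\'o, Asymptotic random graph intuition for the biased connectivity game, \emph{Random Structures Algorithms} 35 (2009), 431--443.

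\bibitem{GS1} J. Groschwitz and T. Szab\'o, Sharp thresholds for half-random games I, \emph{Random Structures Algorithms} 49 (2016); arXiv:1507.06688.

\bibitem{GS2} J. Groschwitz and T. Szab\'o, Sharp thresholds for half-random games II, arXiv:1602.04628.

\bibitem{Kri} M. Krivelevich, The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$, \emph{J. Amer. Math. Soc.} 24 (2011), 125--131.

\bibitem{KK} M. Krivelevich and G. Kronenberg, Random-player Maker-Breaker games, \emph{Electron. J. Combin.} 22(4) (2015), P4.9; arXiv:1502.00445.

\bibitem{MS} M. Mikala\v{c}ki and M. Stojakovi\'c, Fast strategies in biased Maker-Breaker games, arXiv:1602.04985.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
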